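# Maxima of arbitrarily dependent Gaussian vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the componentwise maxima of a jointly Gaussian triangular array with asymptotically unit variances. No independence, stationarity or decay of correlations is assumed. We prove that if each maximum has a Gumbel limit on the usual scale, then every joint limit is max-stable, and that every max-stable distribution occurs. If the correlations between two components stay away from 1, their maxima are asymptotically independent. When the norming constants are those of an i.i.d. sample, the joint limits are exactly the max-mixtures of Hüsler–Reiss distributions attached to subsets of the coordinates. In the bivariate case this gives an explicit necessary and sufficient condition for convergence. As an application, Berman's condition on the cross-correlations is removed from the classical limit theorem for stationary multivariate Gaussian processes.

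**Keywords:** asymptotic independence; Berman's condition; Gaussian random vectors; Hüsler–Reiss distributions; max-stable distributions; triangular arrays

## 1. Introduction

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and define $b_n\sim\sqrt{2\log n}$ by $b_n=n\phi(b_n)$. If $M_n$ is the largest of $n$ independent standard normal variables, then $b_n(M_n-b_n)$ converges to the standard Gumbel law $\exp(-e^{-x})$. For i.i.d. bivariate normal vectors with correlation below 1, Sibuya [21] proved that the two maxima are asymptotically independent. Hüsler and Reiss [12] let the correlation tend to 1 at rate $1/\log n$ and obtained the distributions

$$-\log F_\lambda(x,y)=\Phi\Big(\lambda+\frac{y-x}{2\lambda}\Big)e^{-x}+\Phi\Big(\lambda+\frac{x-y}{2\lambda}\Big)e^{-y},\qquad \lambda\in[0,\infty].$$

Kabluchko [13] determined all limits for Gaussian arrays with i.i.d. rows. Engelke, Kabluchko and Schlather [9] kept independence but allowed the correlation to vary within a row. For standard bivariate vectors they showed that the limits are exactly the max-mixtures

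$$-\log F_\nu=\int_{[0,\infty]}(-\log F_\lambda)\,\nu(d\lambda),\tag{1}$$

where $\nu$ is a probability measure, and that $F_\nu$ determines $\nu$. They pointed out that these limits are max-stable, although limits of triangular arrays in general are not.

Dependent observations have been treated by comparison with independent ones, following Berman [2]. Lindgren [16] and Amram [1] obtained asymptotic independence for stationary multivariate processes. Stationary arrays with correlations near 1 were studied by Hsing, Hüsler and Reiss [11] and by Hashorva, Peng and Weng [10]. This method needs quantitative bounds on the long-range correlations, both within and between the components.

In this paper we show that the marginal limit theorems already contain all the information that is needed. For each $n$, let $(X_{i,n})$ be a jointly Gaussian family indexed by a disjoint union of countable sets $I_n^{(1)},\dots,I_n^{(d)}$, and put

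$$M_n^{(j)}=\sup_{i\in I_n^{(j)}}X_{i,n}.$$

Given levels $u_{n,j}\to\infty$, we make two assumptions for each $j$.

**(A)** Uniformly in $i\in I_n^{(j)}$, we have $\operatorname{Var}X_{i,n}\to1$ and $\mathbb EX_{i,n}/u_{n,j}\to0$.

**(G)** The variable $u_{n,j}(M_n^{(j)}-u_{n,j})$ converges in distribution to the standard Gumbel law.

Each assumption concerns one component at a time. The sizes of the index sets are unrestricted, so suprema of continuous processes are included. Our main result is that, under (A) and (G), the possible limits of

$$\big(u_{n,j}(M_n^{(j)}-u_{n,j})\big)_{1\le j\le d}\tag{2}$$

are precisely the max-stable distributions with standard Gumbel margins. We do not give a criterion for (G) itself.

The proof uses the second term of the Gumbel tail $e^{-b}-\frac12e^{-2b}+\cdots$. Under a small random perturbation, this term allows a maximizer at height $b$ to be overtaken only with probability $O(e^{-2b})$. From this we deduce that two high values have correlation close to 0 or to 1, even across components, and that clusters of high values move rigidly. Liggett's theorem then gives a Cox process, and Ehrhard's inequality shows that its intensity is deterministic.

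The combination of a Gaussian perturbation with Liggett's theorem is due to Biskup and Louidor [4]; see also Subag and Zeitouni [22]. In those papers the separation of high points is derived from the particular model. Comparing maximizers along the Ornstein–Uhlenbeck flow is an idea of Chatterjee [5]. Moving the maximizer upwards is familiar from anti-concentration bounds such as [7].

Section 2 treats the bivariate case and shows why the hypotheses are needed. Section 3 contains the classification theorems in dimension $d$. Section 4 gives the application to stationary processes, and all proofs are in Section 5.

## 2. The bivariate case

### 2.1. Limit theorems

The first result is Sibuya's theorem without any mixing condition.

**Theorem 2.1.** *Let $d=2$ and assume (A) and (G). Suppose that*

$$\limsup_{n\to\infty}\ \sup_{i\in I_n^{(1)},\,k\in I_n^{(2)}}\operatorname{Corr}(X_{i,n},X_{k,n})<1\qquad\text{or}\qquad\liminf_{n\to\infty}\Big|\frac{u_{n,1}}{u_{n,2}}-1\Big|>0.$$

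*Then (2) converges to a pair of independent standard Gumbel variables.*

We call the array *classically normed* if each component consists of $n$ standard normal variables $X^{(j)}_{1,n},\dots,X^{(j)}_{n,n}$ and (G) holds with $u_{n,j}=b_n$. For such an array with $d=2$, define

$$\nu_n=\frac1n\sum_{i=1}^n\delta_{\lambda_{i,n}},\qquad \lambda_{i,n}=\min_{1\le k\le n}\sqrt{b_n^2\big(1-\operatorname{Corr}(X^{(1)}_{i,n},X^{(2)}_{k,n})\big)/2}.$$

**Theorem 2.2.** *For a classically normed bivariate array, (2) converges in distribution if and only if $\nu_n$ converges weakly to a probability measure $\nu$ on $[0,\infty]$. The limit is then the distribution $F_\nu$ in (1).*

Thus, among all $n^2$ cross-correlations, only the largest one for each variable matters. For independent standard normal pairs, (G) is automatic and we recover the convergence criterion of [9, Theorem 2.5].

### 2.2. Examples

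**Example 1 (the margins must be Gumbel).** Let $\xi$ and $Y_i^{(j)}$ be independent standard normal variables, and put $X^{(j)}_{i,n}=(1-b_n^{-2})^{1/2}Y_i^{(j)}+\xi/b_n$ for $i\le n$. This is the strong dependence of Mittal and Ylvisaker [17]. With $u_{n,j}=b_n$, the limit of (2) is $(G_1+\xi-\frac12,\,G_2+\xi-\frac12)$, where $G_1,G_2$ are independent Gumbel variables. The cross-correlations tend to zero, but the limit is neither a product nor max-stable.

**Example 2 (the scale matters).** The function $f=-\log(-\log\Phi)$ is convex, as follows from Ehrhard's inequality applied to i.i.d. maxima. Write $f=\sup_r\ell_r$ with $\ell_r$ affine. Let $(\xi_1,\xi_2)$ be standard normal with correlation $1/2$, independent of an i.i.d. standard normal sequence $(Y_i)$. Let component $j$ consist of

$$Y_i+b_n^{-1/2}\ell_r(\xi_j),\qquad i\le n,\ r\le r_n,$$

where $r_n\to\infty$ slowly. Then (A) holds with $u_{n,j}=b_n$, and $b_n^{1/2}(M_n^{(j)}-b_n)\to f(\xi_j)$ in probability. This limit has Gumbel margins and a Gaussian copula, so it is not max-stable.

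## 3. The multivariate case

A distribution function $F$ with standard Gumbel margins is max-stable if $F(z+y\mathbf 1)=F(z)^{e^{-y}}$ for all $z\in\mathbb R^d$ and $y\in\mathbb R$.

**Theorem 3.1.**

*(a) Under (A) and (G), every subsequential limit of (2) is max-stable.*

*(b) Let $F$ be any max-stable distribution with standard Gumbel margins, and let $N_n\to\infty$ be integers with $N_n=o(n)$. There is an array with $n$ standard normal variables in each component for which (2), with $u_{n,j}=b_{N_n}$, converges to $F$.*

For $N_n=n$ the class of limits is much smaller. For a nonempty set $S\subset\{1,\dots,d\}$, let $\mathcal L_S$ be the set of matrices $\Lambda=(\lambda_{jk})_{j,k\in S}$ of pairwise distances between points of a Euclidean space. The Hüsler–Reiss exponent function of $\Lambda$ is

$$V_\Lambda(z)=\mathbb E\max_{j\in S}\exp\big(W_j-\tfrac12\operatorname{Var}W_j-z_j\big),$$

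where $W$ is centered Gaussian with $\operatorname{Var}(W_j-W_k)=4\lambda_{jk}^2$.

**Theorem 3.2.** *The subsequential limits of (2) for classically normed arrays are exactly the distributions*

$$F(z)=\exp\Big(-\sum_S\int_{\mathcal L_S}V_\Lambda(z)\,\eta_S(d\Lambda)\Big),\tag{3}$$

*where the $\eta_S$ are finite measures with $\sum_{S\ni j}\eta_S(\mathcal L_S)=1$ for every $j$. Each such $F$ is attained along the full sequence.*

**Remark 3.3.** For $d=2$, (3) is the class (1). For $d=3$, it is strictly larger than the class of limits for $n$ independent vectors with standard normal margins. Take

$$-\log F(z)=\tfrac12\sum_{j<k}\max(e^{-z_j},e^{-z_k}).$$

A limit for independent vectors is a max-mixture over a random $3\times3$ distance matrix with entries in $[0,\infty]$. If it equalled $F$, bivariate identifiability would make each off-diagonal entry $0$ or $\infty$, with probability $1/2$ each. By the triangle inequality, all entries would then vanish with some probability $p\ge1/4$. This gives $-\log F(0)=3/2+p$, whereas $-\log F(0)=3/2$.

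## 4. Application to stationary Gaussian processes

Let $(X^{(1)}(t),\dots,X^{(d)}(t))$ be a jointly stationary Gaussian process with standard margins, indexed by $\mathbb Z$ or, with continuous paths, by $\mathbb R$. Put $r_{jk}(t)=\mathbb EX^{(j)}(0)X^{(k)}(t)$. Assume that $r_{jj}(t)\log t\to0$ as $t\to\infty$. In continuous time, assume also that $1-r_{jj}(t)\sim C_j|t|^{\alpha_j}$ as $t\to0$, with $C_j>0$ and $\alpha_j\in(0,2]$.

By the theorems of Berman and Pickands [14, Theorems 4.3.3 and 12.3.5], the maxima over $[0,n]$ satisfy (G). The classical results on their joint limit [1, 16] also impose decay conditions on the cross-correlations. These can be omitted.

**Corollary 4.1.** *The $d$ normalized maxima are asymptotically independent if and only if no component is a time shift of another.*

Theorems 2.1 and 3.1 apply in the same way to any other Gumbel limit theorem of the form (G), including those for random fields and non-stationary processes.

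## 5. Proofs

### 5.1. Preliminaries

We suppress $n$ and pass to subsequences freely. A *Gumbel family of level* $u\to\infty$ consists of a finite set $A$, distinct unit vectors $t_i$ and constants $c_i$, $i\in A$, with two properties. First, $\max_i|c_i/u^2-1|\to0$. Second, for a standard Gaussian vector $g$ and

$$x_i=u\langle t_i,g\rangle-c_i,\qquad m=\max_{i\in A}x_i,$$

the law of $m$ tends to the standard Gumbel law. We write $\tau$ for the almost surely unique maximizer and $\rho_{ik}=\langle t_i,t_k\rangle$. All families are functions of the same $g$.

It suffices to consider Gumbel families. Indeed, each $I_n^{(j)}$ can be replaced by a finite subset at the cost of an error $o_P(1)$ in (2). By (A), we can then write $u(X_i-u)=s_ix_i$ with $s_i\to1$ uniformly, and dropping the $s_i$ costs another $o_P(1)$. Of several indices with the same $t_i$, we keep one with the smallest $c_i$.

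A *selection* is an index chosen measurably from $g$, possibly only on an event. We use three elementary tools.

*Perturbation.* Let $g'$ be an independent copy of $g$. For $T>0$ put

$$g^T=\kappa g+\sqrt{1-\kappa^2}\,g',\qquad\kappa=e^{-T/(2u^2)},\qquad\sigma=u\sqrt{1-\kappa^2}\to\sqrt T.$$

This is the Ornstein–Uhlenbeck transition, so $(g,g^T)$ is exchangeable. Write $x_i^T=x_i(g^T)$ and $m^T=m(g^T)$. Then $x_i^T=\kappa x_i-(1-\kappa)c_i+\sigma\langle t_i,g'\rangle$. For a selection $i$ with $x_i$ tight, it follows that

$$x_i^T=x_i-T/2+\sqrt T\,\langle t_i,g'\rangle+o_P(1),\tag{4}$$

where $\langle t_i,g'\rangle$ is standard normal and independent of $g$. Everything below remains valid if $T$ is replaced by a sequence converging to $T$. We always let $n\to\infty$ before $T\to\infty$.

*Shifts of $g'$.* If $w=w(g)$ satisfies $|w|\le r$ and $\mathbb P((g,g'+w)\in D)\ge p$, then

$$\mathbb P((g,g')\in D)\ge\tfrac p2\exp\Big(-\tfrac{r^2}2-r\sqrt{2\log(2/p)}\Big).\tag{5}$$

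Indeed, the left side equals $\mathbb E\,\mathbf 1_D(g,g'+w)e^{-\langle w,g'\rangle-|w|^2/2}$, and $\langle w,g'\rangle$ exceeds $r\sqrt{2\log(2/p)}$ with probability at most $p/2$. Shifting $g'$ by $v/\sigma$ adds $\langle t_l,v\rangle$ to each $x_l^T$.

*Shifts of $g$.* If $v(g)$ takes finitely many values and $\psi(g)=g+v(g)$ is injective on $D$, then

$$\mathbb P(g\in\psi(D))=\mathbb E\,\mathbf 1_D(g)e^{-\langle v,g\rangle-|v|^2/2}.\tag{6}$$

We also use three published results.

- **Liggett's theorem** ([15]; in this form, [6, Theorem 1.1]). Suppose that the law of a locally finite point process on $\mathbb R$ is unchanged when its points receive independent $N(-T/2,T)$ increments, for every $T>0$. Then it is a Cox process with intensity $(Ze^{-y}+Z')\,dy$, for some random $Z,Z'\ge0$.
- **Ehrhard's inequality** [8]. If $h$ is convex, then $s\mapsto\Phi^{-1}(\mathbb P(h(g)\le s))$ is concave.
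- **Prékopa's theorem** [18]. Marginals of log-concave functions are log-concave.

### 5.2. The geometry of high values

In Lemmas 5.1–5.3, $A$ is a Gumbel family.

**Lemma 5.1.** *For $T,\varepsilon>0$ and $b\in\mathbb R$,*

$$\limsup_n\mathbb P\big(x_\tau^T>b,\ m^T\ge x_\tau^T+\varepsilon\big)\le\varepsilon^{-1}e^{T-2b}.$$

*Proof.* Let $L=e^{\sqrt T\xi-T/2}$ with $\xi$ standard normal, so that $\mathbb EL=1$ and $\mathbb EL^2=e^T$. By (4),

$$\mathbb P(x_\tau^T>y)\to\mathbb E\big(1-\exp(-Le^{-y})\big)\ge e^{-y}-\tfrac12e^{T-2y}.$$

Since $m^T\ge x^T_\tau$ and $\lim\mathbb P(m^T>y)\le e^{-y}$, we obtain

$$\limsup_n\mathbb P(x_\tau^T\le y<m^T)\le\tfrac12e^{T-2y}.$$

On the event in the lemma, $x_\tau^T\le y<m^T$ holds for some $y=b+k\varepsilon$ with $k\ge1$. Sum over $k$, using the tightness of $m^T$ to discard large $k$. ∎

**Lemma 5.2.** *For $K,\delta>0$, the probability that there are $i,k\in A$ with $x_i,x_k\ge-K$ and $\delta\le\rho_{ik}\le1-\delta$ tends to zero.*

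*Proof.* Suppose not. After enlarging $K$, there are an event $D\in\sigma(g)$ with $\mathbb P(D)\ge p>0$ and selections $i,k$ on $D$ with $|x_i|,|x_k|\le K$ and $\rho=\rho_{ik}\in[\delta,1-\delta]$. Put

$$\mathbf e=\frac{t_k-\rho t_i}{\sqrt{1-\rho^2}},\qquad\alpha=\sqrt{\frac{1-\rho}{1+\rho}}\le\alpha_1:=\sqrt{\frac{1-\delta}{1+\delta}}.$$

Fix $\beta\in(\alpha_1,1)$, $c=\sqrt\delta\,(\beta-\alpha_1)$ and $\gamma=c/8$. Let $T$ be large, with $\beta T$ an integer. For $0\le s\le\beta T$ define

$$y_l(s)=x_l^T+\langle t_l,Tt_i+s\mathbf e\rangle,\qquad f(s)=\max_ly_l(s).$$

The field $y(s)$ arises from a shift of $g'$ of squared length $T+s^2/T+o(1)$, and $f$ is convex.

By (4), up to errors of order $\sqrt T$, we have $y_i(s)=T/2$ and $y_k(s)=T/2+\sqrt{1-\rho^2}\,(s-\alpha T)$. Hence, on $D$ and outside an event of probability at most $p/4$,

$$f(s)\ge T/2-T^{2/3}\ \text{ for all }s,\qquad f(\beta T)\ge T/2+cT-T^{2/3}.$$

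Outside another event of probability at most $p/4$, we also have $f(\gamma T)\le T/2+\gamma^2T$. Otherwise (5) would give

$$\mathbb P(m>T/2+\gamma^2T)\ge\exp\big(-T/2-\gamma^2T/2-o(T)\big),$$

which contradicts the Gumbel tail.

Let $l_s$ be the maximizer in $f(s)$. Then $a_s=\langle t_{l_s},\mathbf e\rangle$ is a subgradient of $f$ at $s$. The three bounds on $f$ give $a_0\le c/4$ and $a_{\beta T}\ge c/2$. So some integer $s<\beta T$ satisfies $a_{s+1}-a_s\ge\varepsilon:=c/(4T)$. For this $s$, convexity gives

$$f(s)-y_{l_{s+1}}(s)\le a_{s+1}-a_s\le|t_{l_{s+1}}-t_{l_s}|.$$

Thus the field $y(s)$ satisfies the conditions defining the event

$$B=\Big\{m\ge T/2-T^{2/3},\ \ |t_l-t_\tau|\ge\max(\varepsilon,m-x_l)\text{ for some }l\Big\}.$$

For one deterministic $s$, this happens with probability at least $p/(2T)$. By (5),

$$\liminf_n\mathbb P(B)\ge\exp\big(-(1+\beta^2)T/2-o(T)\big).\tag{7}$$

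On the other hand, select such an $l$ on $B$. Given $g$, with probability at least $\Phi(3)-\Phi(2)$, both

$$\langle t_l-t_\tau,g'\rangle\ge2|t_l-t_\tau|\qquad\text{and}\qquad\langle t_\tau,g'\rangle\ge-3$$

hold. By (4) at time 1, we then have $x_l^1-x_\tau^1\ge\varepsilon-o_P(1)$ and $x_\tau^1\ge m-7/2-o_P(1)$. Lemma 5.1 yields $\limsup_n\mathbb P(B)\le\exp(-T+o(T))$. Since $\beta<1$, this contradicts (7). ∎

Consequently there are $K_n\to\infty$ and $\delta_n\to0$ with the following property. Call $i$ *high* if $x_i\ge-K_n$. With probability tending to one, any two high indices have $\rho_{ik}\le\delta_n$ or $\rho_{ik}\ge1-\delta_n$. On this event, $\rho_{ik}\ge1/2$ is an equivalence relation on the high indices, whose classes we call *clusters*. An index whose value is tight is high with probability tending to one.

Call $i$ a *peak* if $x_i\ge x_l$ for all $l\in A$ with $\rho_{il}\ge1/2$. The top index of each cluster is a peak. The next lemma says that a cluster moves with its peak.

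**Lemma 5.3.** *Let $i$ be a selection which, on an event $D\in\sigma(g)$, is a peak with $|x_i|\le K$. For $T,\varepsilon>0$,*

$$\mathbb P\Big(D,\ \max_{l\in A:\,\rho_{il}\ge1/2}x_l^T>x_i^T+\varepsilon\Big)\to0.$$

*Proof.* Suppose not. Enlarge $K$ and apply Lemma 5.2 to $g^T$. With probability at least some $p>0$, the event $D$ occurs, $m\le K$, $x_i^T\ge-K$, and $x_l^T>x_i^T+\varepsilon$ for some $l$ with $\rho_{il}\ge1-\delta_n$.

Fix $b>4K$ and define $\psi(g)=g+bt_i/u$ on $D\cap\{m\le K\}$. This map adds $b\rho_{il}$ to $x_l$. Since $i$ is a peak and $K+b/2<b-K$, the maximizer at $\psi(g)$ is $i$. Hence $\psi$ is injective. The exponential factor in (6) is $e^{-b}(1+o(1))$.

The map adds $\kappa b\rho_{il}$ to $x_l^T$. Applying (6) for fixed $g'$ therefore gives

$$\liminf_n\mathbb P\big(x_\tau^T>b-K-1,\ m^T\ge x_\tau^T+\varepsilon/2\big)\ge pe^{-b}.$$

For large $b$ this contradicts Lemma 5.1. ∎

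We now exclude negative correlations, and intermediate correlations between different families.

**Lemma 5.4.** *Let $A,B$ be Gumbel families, possibly equal, with levels $u,v$ such that $v/u\to\vartheta\in[1,\infty)$. For $K,\delta>0$, the probability that there are $i\in A$ and $k\in B$ with*

$$x_i,x_k\ge-K,\qquad|\rho_{ik}|\ge\delta,\qquad2(1+\rho_{ik})\le(1+\vartheta)^2-\delta\tag{8}$$

*tends to zero.*

*Proof.* Suppose not. Replace $i,k$ by the peaks of their clusters and adjust $K,\delta$. We obtain an event $D\in\sigma(g)$ with $\mathbb P(D)\ge p>0$ on which selected peaks $i,k$ satisfy (8), $|x_i|,|x_k|\le K$, and $\rho_{ik}$ has a fixed sign $\varsigma$. We define $g^T$ using the level $u$, so time $T$ for $A$ is asymptotically time $\vartheta^2T$ for $B$.

For $q>0$, the kernel $e^{-q(1-\langle s,t\rangle)}$ is positive definite on the unit sphere. Write it as $\langle\chi(s),\chi(t)\rangle$, with unit vectors $\chi(t)$ in a Hilbert space. With $\tau$ the maximizer in $A$, put

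$$U(g)=\varsigma\,\mathbf 1_D\,\chi(t_i)\otimes t_k,\qquad H(g)=\chi(t_\tau)\otimes t_\tau.$$

Since $|H|=1$, the Cauchy–Schwarz inequality, reversibility and the semigroup property give

$$\big(\mathbb E\langle U(g),H(g^T)\rangle\big)^2\le\mathbb E\big|\mathbb E[U(g)\mid g^T]\big|^2=\mathbb E\langle U(g),U(g^{2T})\rangle.\tag{9}$$

*The left side.* Let $\tau'=\tau(g^T)$. The inner product is $\varsigma\mathbf 1_D\,e^{-q(1-\rho_{i\tau'})}\rho_{k\tau'}$. By (4) and Lemma 5.2, with probability tending to one, $\rho_{i\tau'}\le\delta_n$ or $\rho_{i\tau'}\ge1-\delta_n$. Hence

$$\mathbb E\langle U(g),H(g^T)\rangle\ge\delta\,\mathbb P(D,\ \rho_{i\tau'}\ge1/2)-e^{-q}-o(1).$$

To bound this probability, shift $g'$ by $(T/2+T^{2/3})t_i/\sigma$. For large $T$, the shifted value of $i$ exceeds $T^{2/3}/2$ with conditional probability close to one. By (5), the conclusion of Lemma 5.2 still holds for the shifted field. So its maximizer $l$ has $\rho_{il}\ge1/2$ or $\rho_{il}\le\delta_n$. In the second case the unshifted maximum $m^T$ would exceed $T^{2/3}/2-o(1)$, which has small probability. Thus the first case occurs, together with $D$, with probability at least $p/2$. By (5),

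$$\liminf_n\mathbb P(D,\ \rho_{i\tau'}\ge1/2)\ge\exp(-T/8-o(T)).$$

*The right side.* Let $i',k'$ be the selections at $g^{2T}$. The inner product vanishes unless both $g$ and $g^{2T}$ lie in $D$, and then it equals $e^{-q(1-\rho_{ii'})}\rho_{kk'}$. By Lemma 5.2 for $B$, its expectation is at most

$$\mathbb P\big(g,g^{2T}\in D,\ \rho_{ii'}\ge1/2,\ \rho_{kk'}\ge1/2\big)+e^{-q/2}+o(1).$$

On this event, apart from a set of vanishing probability, Lemma 5.3 gives $x_i^{2T},x_k^{2T}\ge-K-1$. By (4) for the two families, this implies

$$\langle t_i+t_k,g'\rangle\ge\frac{(1+\vartheta)T-4K-4}{\sqrt{2T}}.$$

Given $g$, the left side is centered normal with variance $2(1+\rho_{ik})\le(1+\vartheta)^2-\delta$.

Letting $n\to\infty$ and then $q\to\infty$ in (9), we conclude that

$$\exp\Big(-\frac T4-o(T)\Big)\le\exp\Big(-\frac T4\cdot\frac{(1+\vartheta)^2}{(1+\vartheta)^2-\delta}+O(1)\Big).$$

This is false for large $T$. ∎

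### 5.3. Poisson convergence

Let $A_1,\dots,A_r$ be Gumbel families with a common level and maxima $m_1,\dots,m_r$. By Lemmas 5.2 and 5.4, after adjusting $K_n$ and $\delta_n$, any two high indices in their union satisfy

$$|\rho_{ik}|\le\delta_n\qquad\text{or}\qquad\rho_{ik}\ge1-\delta_n$$

with probability tending to one. We may therefore speak of clusters of the union.

Fix $z\in\mathbb R^r$ and put $y_i=x_i-z_j$ for $i\in A_j$. The *leader* of a cluster is its index with the largest $y_i$, with ties broken by a fixed order. A leader is a peak of its own family. Let $\Pi_n$ be the point process of the values $y_i$ of the leaders, and put $\Pi_n=0$ on the exceptional event.

**Lemma 5.5.** *The variables $\Pi_n([-L,\infty))$ are tight for each $L$. Fix $T,K>0$. With probability tending to one as $n\to\infty$ and then $L\to\infty$, there is an injection $\pi$ from the leaders for $g$ with $y_i\ge-L$ to the leaders for $g^T$. Its range contains every leader for $g^T$ with $y_l^T\ge-K$, and*

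$$y^T_{\pi(i)}=y_i-T/2+\sqrt T\langle t_i,g'\rangle+o_P(1).\tag{10}$$

*Proof.* Suppose that $A_j$ has $R$ peaks above a fixed height. Their vectors are asymptotically orthogonal. By (4), $m_j^1$ is then at least a constant plus the maximum of $R$ asymptotically independent standard normal variables. Since $m_j^1$ is tight, so is the number of these peaks. Up to an arbitrarily small probability, they can thus be listed by boundedly many selections. Hence (4) and Lemma 5.3 hold for all of them simultaneously. The same is true with $g$ and $g^T$ interchanged.

Let $i$ be a leader with $y_i\ge-L$. By (4), it is high for $g^T$. Let $l=\pi(i)$ be the leader of its cluster for $g^T$, say $l\in A_j$. Distinct leaders are almost orthogonal, so $\pi$ is injective.

By (4) in reversed time, $y_l$ is tight. Hence $l$ lies in the cluster of $i$ for $g$ as well. Let $k$ be the top index of $A_j$ in that cluster. Then $y_k\le y_i$ and $|t_k-t_i|\to0$. Lemma 5.3 and (4) give

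$$y_i^T\le y_l^T\le y_k^T+o_P(1)\le y_i^T+o_P(1),$$

which proves (10).

Finally, by (4) in reversed time, all leaders $l$ for $g^T$ with $y_l^T\ge-K$ have $y_l\ge-L$, with probability close to one when $L$ is large. Each such $l$ is the image of the leader of its cluster for $g$. ∎

**Lemma 5.6.** *Suppose that $(m_1,\dots,m_r)$ converges in distribution to $F=e^{-V}$. Then $F$ is max-stable, $\Pi_n$ converges to a Poisson process with intensity $V(z)e^{-y}dy$, and*

$$\lim_{T\to\infty}\limsup_n\mathbb E\,\big|\mathbb P(m_j^T\le z_j\text{ for all }j\mid g)-F(z)\big|=0.\tag{11}$$

*Proof.* Let $\Pi$ be a subsequential limit of $\Pi_n$. The variables $\langle t_i,g'\rangle$ in (10) are asymptotically independent given $g$, and $g^T$ has the same law as $g$. So Lemma 5.5 shows that $\Pi$ satisfies the hypothesis of Liggett's theorem. As $\Pi((0,\infty))<\infty$, it is a Cox process with intensity $Ze^{-y}dy$. In particular,

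$$F(z+y\mathbf 1)=\mathbb E\exp(-Ze^{-y}).\tag{12}$$

For a single family and $z=0$, the Gumbel limit and uniqueness of Laplace transforms give $Z=1$. Denote the corresponding prelimit process for $A_j$ by $\Pi_{n,j}$. In general, with probability tending to one,

$$\Pi_n([-L,\infty))\le\sum_j\Pi_{n,j}([z_j-L,\infty)).\tag{13}$$

Multiply by $e^{-L}$, and let $n\to\infty$ and then $L\to\infty$. The law of large numbers for Poisson variables gives $Z\le\sum_je^{-z_j}$ almost surely.

It remains to show that $Z$ is constant. Let $Q_{n,T}(g)$ be the conditional probability in (11). By Lemma 5.5, as $n\to\infty$ it converges in distribution to

$$Q_T=\prod_{y\in\Pi}\Phi\Big(\frac{T/2-y}{\sqrt T}\Big).$$

The Laplace functional of a Poisson process gives

$$\mathbb E[Q_T\mid Z]=e^{-Z},\qquad\mathbb E[Q_T^2\mid Z]=\exp\big(-2\Phi(\sqrt{T/2})\,Z\big).$$

Thus $Q_T\to e^{-Z}$ in $L^2$. For $T_n\to\infty$ slowly enough, $h_n=-\log Q_{n,T_n}$ therefore converges in distribution to $Z$.

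The set of $(g,g')$ on which all $m_j^T\le z_j$ is convex. By Prékopa's theorem, $h_n$ is a convex function of $g$. Suppose that $\mathbb P(Z<s_0)>0$, and take $s_0<s<s_1$ with $s_1>\sum_je^{-z_j}$. Then $\Phi^{-1}(\mathbb P(h_n\le s_0))$ is bounded below, while $\Phi^{-1}(\mathbb P(h_n\le s_1))\to\infty$. Ehrhard's inequality gives $\mathbb P(h_n\le s)\to1$, so $Z\le s$ almost surely. Hence $Z$ is constant.

By (12), $Z=V(z)$ and $F$ is max-stable. This identifies every subsequential limit of $\Pi_n$, and (11) follows from $Q_T\to e^{-Z}$. ∎

### 5.4. Proofs of the main results

**Proof of Theorem 3.1(a).** Pass to a subsequence on which (2) converges to $F$ and all ratios of levels converge in $[0,\infty]$. Group together the components whose ratios tend to 1. Within a group we may use a common level, since this multiplies the $x_i$ by factors tending to 1. By Lemma 5.6, each group has a max-stable limit. We show that the groups are independent in the limit.

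Let $J$ be the group with the largest level $v$, and define $g^T$ using $v$. Consider a component $j\notin J$.

If $u_{n,j}/v\to0$, its own time parameter tends to zero. Following its maximizer gives $m_j^T\ge m_j-o_P(1)$. By exchangeability, $m_j^T-m_j\to0$ in probability.

If $u_{n,j}/v$ has a limit in $(0,1)$, apply Lemma 5.4 with $\vartheta>1$. The last condition in (8) is automatic for small $\delta$. So the peaks of this component above any fixed height are asymptotically orthogonal to those of the components in $J$.

By Lemma 5.5, up to an arbitrarily small probability, each of the two events

$$\{m_j^T\le z_j,\ j\in J\}\qquad\text{and}\qquad\{m_j^T\le z_j,\ j\notin J\}$$

is determined, given $g$, by upper bounds on boundedly many variables $\langle t_i,g'\rangle$. The two lists of vectors are asymptotically orthogonal. Hence the conditional probability of the intersection differs from the product of the conditional probabilities by $o(1)$ in $L^1$.

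Take expectations, let $T\to\infty$ and apply (11) to $J$. This shows that $F$ is the product of its margins on $J$ and on the complement of $J$. Induction on the number of groups completes the proof. ∎

**Proof of Theorem 2.1.** Take a subsequence on which (2) and the ratio of the levels converge. If the ratio does not tend to 1, independence was just proved. Otherwise the cross-correlations stay away from 1, so no cluster meets both families. Then (13) is an equality, and the law of large numbers gives $V(z)=e^{-z_1}+e^{-z_2}$. ∎

**Proof of Theorem 3.1(b).** By discretizing the spectral measure [19, Chapter 5] and using a diagonal argument, it suffices to treat the law of

$$\Big(\max_{1\le a\le r}(G_a+s_{aj})\Big)_{1\le j\le d},$$

where the $G_a$ are independent standard Gumbel variables and the $s_{aj}$ are real. Choose $C$ with all $s_{aj}+C\ge0$, and put

$$u=b_{N_n},\qquad N'=\lceil e^{-C}N_n\rceil,\qquad k=\Big\lfloor\frac n{rN'}\Big\rfloor\to\infty,\qquad\varepsilon_{aj}=\frac{s_{aj}+C}{u\sqrt{2\log k}}.$$

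Take independent standard normal variables $Y_{a,i}$ and $\xi_l$. Let component $j$ consist of

$$\sqrt{1-\varepsilon_{aj}^2}\,Y_{a,i}+\varepsilon_{aj}\xi_l,\qquad a\le r,\ i\le N',\ l\le k,$$

with repetitions added to reach $n$ variables. We have $u^2\varepsilon_{aj}^2\to0$ and $\max_l\xi_l/\sqrt{2\log k}\to1$ in probability. Also, $u(\max_iY_{a,i}-u)$ converges to $G_a-C$, jointly in $a$. So (2) has the required limit. ∎

**Proof of Theorem 3.2.** Let $A_1,\dots,A_d$ be the Gumbel families of a classically normed array, with $u=b_n$. Each $x_i$ has density $n^{-1}e^{-x-x^2/(2u^2)}$.

*Step 1: almost every exceedance is a peak.* By Lemma 5.6, the number of peaks of $A_j$ above $-K$ converges to a Poisson variable with mean $e^K$. The expected number of all indices of $A_j$ above $-K$ is at most $e^K|A_j|/n\le e^K$. Fatou's lemma now has three consequences:

- $|A_j|/n\to1$;
- the expected number of non-peaks above $-K$ tends to zero;
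- the number of indices above $-K$ is uniformly integrable.

If $u|t_i-t_l|\le R$, conditioning on $x_i$ gives $\mathbb P(x_i>0,\,x_l>0)\ge c(R)/n$ with $c(R)>0$. Two such distinct indices of $A_j$ cannot both be peaks. By uniform integrability, only $o(n)$ indices of $A_j$ have another index of $A_j$ within distance $R/u$.

Choose $R_n\to\infty$, with $R_n=o(u)$, so slowly that this remains true for $R=dR_n$. Call these $o(n)$ indices *bad* and the others *good*. The probability that a bad index exceeds $-K$ tends to zero.

*Step 2: there are no pairs at intermediate distances.* Fix $j\ne j'$. For $i\in A_j$ let

$$C_i=\{k\in A_{j'}:\ \rho_{ik}\ge0.9,\ u|t_i-t_k|>R_n\}.$$

We claim that, with probability tending to one, there is no pair $i\in A_j$, $k\in C_i$ with both values above $-K$. Otherwise, after enlarging $K$, the events

$$D_i=\Big\{|x_i|\le K,\ -K<\max_{k\in C_i}x_k\le K\Big\}$$

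satisfy $\sum_i\mathbb P(D_i)\ge p>0$.

Fix $a>0$. On $D_i$, let $k\in C_i$ maximize $(x_k+K)/(1-\rho_{ik}^2)$, so that $|x_k|\le K$. Shift $g$ by

$$v=\frac{a\,(t_k-\rho_{ik}t_i)}{u(1-\rho_{ik}^2)}.$$

This fixes $x_i$ and raises $x_k$ by $a$. On each hyperplane $\{x_i=\text{const}\}$, the vector $v$ is a subgradient of the convex function

$$\max_{k\in C_i}\frac{a(x_k+K)}{u^2(1-\rho_{ik}^2)}.$$

Subgradients are monotone, so $g\mapsto g+v$ is injective. Since $u^2(1-\rho_{ik}^2)\ge R_n^2/2$, we have, uniformly,

$$\langle v,g\rangle+\tfrac12|v|^2=\frac a{1+\rho_{ik}}+o(1).$$

By (6),

$$\mathbb E\,\#\Big\{i\in A_j:\ x_i\ge-K,\ \max_{k\in C_i}x_k>a-K\Big\}\ge p\,e^{-a/1.9}-o(1).$$

Two indices $i$ that share the same $k$ have correlation at least $2(0.9)^2-1>1/2$, so at most one of them is a peak. By Step 1, the left side is therefore at most $e^{K-a}+o(1)$. For large $a$ this is a contradiction.

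*Step 3: reduction to blocks.* Join two good indices if $u|t_i-t_k|\le R_n$, and call the connected components *blocks*. A block contains at most one index from each family. Otherwise a shortest path joining two indices of the same family would have at most $d$ edges, and its endpoints would be bad.

Within a block, all correlations tend to 1. By Steps 1 and 2, with probability tending to one, indices above $-K$ from different blocks lie in different clusters. Hence $\Pi_n((0,\infty))$ equals, with probability tending to one, the number of blocks that contain an index with $y_i>0$. By Lemma 5.6 and uniform integrability, any subsequential limit $e^{-V}$ of (2) satisfies

$$V(z)=\lim_n\sum_{\text{blocks }\mathcal B}\mathbb P\Big(\max_{i\in\mathcal B}y_i>0\Big).\tag{14}$$

Suppose that a block has one index in each family $A_j$, $j\in S$. Attach to it the matrix $(u|t_i-t_k|/2)\in\mathcal L_S$. Let $\eta_{n,S}$ put mass $1/n$ at the matrix of each such block. Then $\sum_{S\ni j}\eta_{n,S}(\mathcal L_S)\to1$.

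For $\Lambda$ in the compact closure of $\mathcal L_S$ in $[0,\infty]^{S\times S}$, the finite entries define a partition of $S$. Define $V_\Lambda$ as the sum of the exponent functions of the parts. The Hüsler–Reiss theorem, in the form of [13, Theorem 3.1], states that if the matrices of a sequence of blocks converge to $\Lambda$, then

$$n\,\mathbb P\Big(\max_{i\in\mathcal B}y_i>0\Big)\to V_\Lambda(z).\tag{15}$$

The left side is uniformly bounded. Take a subsequence on which all $\eta_{n,S}$ converge weakly on the compact closures. By (14), (15) and the extended continuous mapping theorem [3, Theorem 5.5], $V$ is the sum of the integrals of $V_\Lambda$ against the limit measures. Splitting each matrix with infinite entries into its parts gives (3).

*Step 4: the converse.* Given the $\eta_S$, choose for each $S$ of positive mass a sequence in $\mathcal L_S$ whose empirical measures converge to the normalized $\eta_S$. Use its first $\lfloor n\eta_S(\mathcal L_S)\rfloor$ terms as matrices of independent Gaussian blocks, with correlations $\exp(-2\lambda_{jk}^2/b_n^2)$. These are valid correlation matrices by Schoenberg's theorem [20]. Complete each component to $n$ variables by adding boundedly many independent ones. By independence and (15), the limit of (2) is (3), whose margins are standard Gumbel. ∎

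**Proof of Theorem 2.2.** We use the blocks above with $d=2$. Note that $\lambda_{i,n}=\min_{k\in A_2}u|t_i-t_k|/2$.

Each bad index of $A_2$ is within distance $R_n/u$ of at most one good index of $A_1$. So for all but $o(n)$ indices $i\in A_1$, one of two cases occurs. Either the block of $i$ is a pair with parameter $\lambda_{i,n}$, or it is a singleton and $\lambda_{i,n}>R_n/2$. The numbers of singleton blocks in the two families differ by $o(n)$.

By (14) and (15), along any subsequence on which $\nu_n\Rightarrow\nu$, the limit of (2) is therefore $F_\nu$. The probability measures on $[0,\infty]$ form a compact space, and $F_\nu$ determines $\nu$ by [9, Theorem 2.5]. This proves both implications. ∎

**Proof of Corollary 4.1.** If one component is a time shift of another, their maxima over $[0,n]$ coincide with probability tending to one.

Conversely, suppose that $r_{jk}(s_l)\to1$ for some $j\ne k$ and some sequence $(s_l)$. Then $X^{(k)}(s_l)\to X^{(j)}(0)$ in $L^2$, so $r_{kk}(s_l-s_{l'})\to1$ as $l,l'\to\infty$. Since $r_{kk}$ vanishes at infinity, $(s_l)$ is bounded. At a limit point $s$ we have $r_{jk}(s)=1$, so the two components are time shifts of each other.

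In the absence of time shifts, therefore, $\sup_tr_{jk}(t)<1$ for all $j\ne k$. By Theorems 2.1 and 3.1(a), every subsequential limit is max-stable with pairwise independent components. Such a distribution has independent components [19, Section 5.5]. ∎
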